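# Intra-QLAN Connectivity: Every Artificial Topology with Asymptotically Minimum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Quantum Local Area Network (QLAN) with a star-shaped physical topology, the central orchestrator can connect its $k$ clients by distributing a graph state and later measuring the qubits it has retained in Pauli bases. The resulting overlay is called an *artificial topology*. In this paper, we determine how much memory the orchestrator needs so that *every* artificial topology is available on demand. The answer is $\frac{k^2}{2\log_2 3}+O(k\log k)\approx0.3155\,k^2$ qubits, against about $0.5\,k^2$ for the standard design. The leading term is also attained by a modular state that is designed and reconfigured in polynomial time. We then prove that almost every graph state on $\frac{k^2}{2\log_2 3}+O(k^{3/2})$ qubits offers the same service to *any* $k$ of its qubits. This lowers the best known constant for vertex-minor universal graphs from $1.205$ to the optimal $0.3155$. For pivot-minor universality of random graphs, the constant drops from $6.68$ to the optimal $1/2$. Finally, $o(k)$ heralded qubit losses are tolerated at no cost in the leading term.

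## 1 Introduction

Quantum Local Area Networks (QLANs) are expected to be among the first parts of the Quantum Internet to be deployed. Since quantum links are expensive, their physical topologies are likely to be sparse. The typical case is a star, with a well-equipped *orchestrator* at the center and simple *clients* at the leaves.

Entanglement makes it possible to go beyond this wiring. Mazza, Caleffi and Cacciapuoti [1] let the orchestrator prepare a graph state, send one qubit to each client, and keep the others. Once the traffic demand is known, single-qubit Pauli measurements on the retained qubits create an *artificial topology* among the clients. In this way they obtain a bus, an enhanced ring, parallel EPR pairs, and a link between two chosen clients.

Yet these topologies form a small menu. The states of [1] retain fewer than $k$ qubits for $k$ clients, and so they reach at most $2^{O(k)}$ of the $2^{\binom k2}$ possible topologies. The standard way to reach them all is to retain one qubit for each pair of clients, and to use it as an on/off switch.

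However, a qubit can be measured in three Pauli bases. It could therefore specify up to $\log_2 3$ bits of the topology, whereas a switch specifies one. Hence the question: **can every retained qubit deliver its full $\log_2 3$ bits?**

In this paper, we show that asymptotically it can, and we do so in three settings:

- for a fixed set of clients (Theorem 1);
- for a fixed set of clients, with polynomial-time design and reconfiguration (Theorem 2);
- for almost all graph states, with any $k$ qubits chosen as clients after the distribution (Theorem 3).

Table 1 compares these results with earlier bounds.

**Table 1.** Qubits needed to offer every topology on $k$ clients, with $\gamma=1/(2\log_2 3)\approx0.3155$. Earlier bounds are given to leading order.

| Clients | Bases | Earlier upper bound | This paper | Lower bound |
|---|---|---|---|---|
| fixed | $X,Y,Z$ | $0.5\,k^2$ [5], [6] | $\gamma k^2+O(k\log k)$ | $\gamma k^2-O(k)$ |
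| any $k$ qubits | $X,Y,Z$ | $1.205\,k^2$ [11] | $\gamma k^2+O(k^{3/2})$ | $\gamma k^2-O(k)$ |
| any $k$ qubits | $X,Z$ | $6.68\,k^2$ [11] | $k^2/2+O(k^{3/2})$ | $k^2/2-O(k)$ |

### 1.1 Related Work

The framework of [1] is extended in [3], which characterizes entanglement rolling on tree-like graph states and studies it under noise. Switching fabrics driven by Pauli measurements are designed in [4], and a distributed switch with $O(k\log k)$ Bell pairs is given in [7]. These two works address pairings rather than arbitrary graphs. Arbitrary graphs are served by the *edge-decorated complete graph*, which has one extra qubit for each pair of clients [5], [6].

A second line of work asks for one state that serves any subset of its qubits. Bravyi et al. [8] posed the problem for EPR pairs. Claudet, Mhalla and Perdrix [9] introduced $k$-vertex-minor universal graphs. They proved that such graphs need at least $(k-2)^2/(2\log_2 3)$ vertices, and that $O(k^4\log k)$ suffice. Cautrès et al. [10] reduced the upper bound to $(2+o(1))k^2$.

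The closest result to ours is due to Ascoli et al. [11]. They showed that a uniformly random graph is $k$-vertex-minor universal from about $k^2/(2\log_2(4/3))\approx1.205\,k^2$ vertices, and $k$-pivot-minor universal from about $6.68\,k^2$. Chao and Xu [12] extended the vertex-minor result to other edge densities.

We borrow the counting argument of [9], and the second-moment method with characters sorted by rank from [11]. We also borrow from [12] the tensor-product bound on these characters. Our additions are a ternary code of measurement patterns, a separate treatment of low-rank and high-rank characters, and an amplification over conditionally independent trials. To our knowledge, the optimal constant was not previously attained in any row of Table 1.

The paper is organized as follows. Sec. 2 collects the preliminaries and Sec. 3 presents the model. Sec. 4 states and discusses the results, and Sec. 5 concludes. The proofs are given in the appendices.

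## 2 Preliminaries

We first recall some linear algebra in Sec. 2.1, and then graph states and their minors in Sec. 2.2.

### 2.1 Graphs and binary matrices

All matrices and ranks are over $\mathbb F_2$. A symmetric matrix with zero diagonal is *alternating*, and we identify a simple graph with its alternating adjacency matrix. Throughout the paper,
$$m=\binom k2 ,$$
and $\mathcal A_k$ is the additive group of the $2^m$ alternating $k\times k$ matrices. We write $M[S]$ for a principal submatrix, and $\operatorname{off}(M)$ for $M$ with its diagonal set to zero. The following facts are standard.

**(F1)** An alternating matrix has even rank, and its inverse, if it exists, is alternating. For even $j$, a matrix of $\mathcal A_k$ with rank at most $j$ equals $C\Omega C^T$. Here $C$ is $k\times j$, and $\Omega=\Omega^{-1}$ is a fixed perfect matching on $j$ vertices. Hence, for every $j$, at most $2^{jk}$ matrices of $\mathcal A_k$ have rank at most $j$. Similarly, at most $2^{2hj}$ matrices of size $h\times h$ have rank at most $j$.

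**(F2)** A symmetric matrix of rank $j$ has an invertible principal submatrix of order $j$.

**(F3)** Let $\Lambda$ be invertible. Then $\begin{pmatrix}\Lambda&P\\P^T&M\end{pmatrix}$ is invertible if and only if its Schur complement $M+P^T\Lambda^{-1}P$ is. Eliminating two blocks in succession gives the same Schur complement as eliminating their union.

**(F4)** Let $f$ be a binary polynomial of degree at most two, whose polar form $f(u+v)+f(u)+f(v)+f(0)$ has rank $j$. Then $|\mathbb E_u(-1)^{f(u)}|\le2^{-j/2}$ for uniform $u$. Also, $\mathbb E_{u,v}(-1)^{u^TMv}=2^{-\operatorname{rank}M}$ for independent uniform $u,v$.

**Definition 1 (Characters).** For $\alpha\in\mathcal A_k$ and a symmetric $k\times k$ matrix $M$, let $\chi_\alpha(M)=(-1)^{\sum_{a<b}\alpha_{ab}M_{ab}}$.

By orthogonality, for every $H\in\mathcal A_k$,
$$\sum_{\alpha\in\mathcal A_k}\chi_\alpha(H)\chi_\alpha(M)=2^m\,\mathbf 1\{\operatorname{off}(M)=H\}.\tag{1}$$

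Now let $R$ be a uniform $k\times r$ matrix, and let $F,F'$ be symmetric $r\times r$ matrices. The polar form of $R\mapsto\sum_{a<b}\alpha_{ab}(RFR^T)_{ab}$ has matrix $\alpha\otimes F$, as observed in [12]. Thus (F4) gives
$$\Big|\mathbb E_R\,\chi_\alpha\big(RFR^T+L\big)\,\chi_\beta\big(RF'R^T+L'\big)\Big|\le2^{-\frac12\operatorname{rank}(\alpha\otimes F+\beta\otimes F')},\tag{2}$$
for any symmetric $L,L'$ whose entries are affine functions of $R$.

### 2.2 Graph states and their minors

The graph state $|G\rangle$ of a graph $G=(V,E)$ is obtained from $|+\rangle^{\otimes V}$ by applying a controlled-$Z$ gate on each edge. Up to phases, its stabilizer group consists of the operators $X^uZ^{Gu}$ with $u\in\mathbb F_2^V$ [2].

Local complementation at a vertex complements the subgraph induced by its neighborhood. The *pivot* on an edge $uv$ is the sequence of local complementations at $u,v,u$.

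**Definition 2 (Universal graphs).** A *vertex-minor* of $G$ is obtained by local complementations and vertex deletions. A *pivot-minor* is obtained by pivots and vertex deletions. A graph on at least $k$ vertices is *$k$-vertex-minor universal* if every graph on every set of $k$ of its vertices is a vertex-minor of it. It is *$k$-pivot-minor universal* if the same holds for pivot-minors.

We use two known results.

- $H$ is a vertex-minor of $G$ if and only if $|H\rangle$ can be obtained from $|G\rangle$ by single-qubit Clifford gates, destructive Pauli measurements and classical communication [10].
- A sequence of pivots acts on the adjacency matrix as one principal pivot transform on a subset of $V$. So at most $2^{|V|}$ graphs arise from $G$ by pivots. Pivoting on $uv$ and then deleting $u,v$ gives the Schur complement of $G[\{u,v\}]$. See [13], [14].

## 3 Model and Design Parameters

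**Research Problem.** *Find the smallest number of qubits that the orchestrator must retain so that it can create any requested artificial topology, using only single-qubit Pauli measurements chosen after the state has been distributed.*

### 3.1 System Model

We adopt the noiseless model of [1]. The orchestrator prepares $|G\rangle$, with $V=V_o\cup V_c$. It retains the $n_o$ qubits of $V_o$ and sends one qubit of $V_c$ to each of the $k$ clients. We write
$$G=\begin{pmatrix}\Gamma&B^T\\B&A\end{pmatrix},\tag{3}$$
where $\Gamma$ holds the edges inside $V_o$, $A$ those inside $V_c$, and $B$ those between the two sets.

At run-time, the orchestrator measures each retained qubit and sends each client a single-qubit Clifford correction. The clients perform no measurement and exchange no message with one another.

*Remark.* The restriction to single-qubit measurements is essential. An orchestrator with run-time entangling gates could store $k$ EPR halves, prepare the requested state locally, and teleport it. In the present model, all entangling gates are applied before the request arrives.

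### 3.2 Design Parameters

We treat two sets of bases, $\Sigma_3=\{X,Y,Z\}$ and $\Sigma_2=\{X,Z\}$, and we let $q\in\{2,3\}$.

**Definition 3 (Pattern).** A *pattern* $x\in\Sigma_q^{V_o}$ assigns a basis to each retained qubit. It *realizes* $H\in\mathcal A_k$ if, for every outcome, the clients are left in $|H\rangle$ up to single-qubit Clifford gates. The Hamming distance between patterns is denoted by $d(x,y)$.

**Definition 4 (Orchestration cost).** $G$ is *$q$-universal for $V_c$* if every $H\in\mathcal A_k$ is realized by some pattern in $\Sigma_q^{V_o}$. The *orchestration cost* $n_q^*(k)$ is the least $n_o$ for which such a graph exists.

**Definition 5 (Nonsingular pattern).** Let $S_x=\{o\in V_o:x_o\ne Z\}$, and let $D_x$ be the diagonal matrix with ones exactly where $x_o=Y$. The pattern $x$ is *nonsingular* if $(\Gamma+D_x)[S_x]$ is invertible. In that case, $K_x$ is the inverse of this matrix, padded with zeros to size $n_o\times n_o$, and
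$$M_x=A+BK_xB^T.\tag{4}$$

The all-$Z$ pattern is nonsingular, with $K_x=0$. Nonsingular patterns correspond to the Eulerian vectors of Bouchet [15].

**Definition 6 (Direct universality).** $G$ is *directly $q$-universal for $V_c$* if every $H\in\mathcal A_k$ equals $\operatorname{off}(M_x)$ for some nonsingular $x\in\Sigma_q^{V_o}$.

## 4 From Physical to Artificial Topology

We first identify what a memory-efficient state must look like. We then construct such states for fixed clients, and finally for clients chosen at run-time.

### 4.1 Distributed State Design

The first lemma puts the usual measurement rules [2] in matrix form. It shows that direct universality implies universality.

**Lemma 1.** *A nonsingular pattern $x$ realizes $\operatorname{off}(M_x)$. The corrections are powers of the phase gate, and they are computable in polynomial time. If $x$ contains no $Y$, then $\operatorname{off}(M_x)$ is also a pivot-minor of $G$.*

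*Proof.* See Appendix A. ∎

For instance, take $\Gamma=0$ and $A=0$, and measure every retained qubit in $Y$. Then $K_x=I$ and the topology is $\operatorname{off}(BB^T)$. This recovers the bus and the enhanced ring of [1].

The next lemma gives two limits. The first is the counting bound of [9]. The second applies to states in which the retained qubits are pairwise non-adjacent, as required by the design principles of [1].

**Lemma 2.** *Let $G$ be $q$-universal for $k$ clients. Then*
$$n_o\ge\frac{m-k\log_26}{\log_2q}.\tag{5}$$
*If moreover $\Gamma=0$, then, even for $q=3$,*
$$n_o\ge m-k\log_2\big(6(m+1)\big).\tag{6}$$

*Proof.* See Appendix B. ∎

*Remark.* By (6), the edge-decorated complete graph, which has $n_o=m$, is asymptotically optimal when $\Gamma=0$. Any saving in the leading term therefore requires edges *inside* the orchestrator. Such edges use no additional physical link.

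Once these edges are allowed, different patterns produce different matrices $K_x$, and the difference can be measured exactly. The following identity is a relative of the nullity invariance of principal pivots [14].

**Lemma 3.** *For every $\Gamma$ and all nonsingular patterns $x,y$,*
$$\operatorname{rank}(K_x+K_y)=d(x,y).$$

*Proof.* See Appendix C. ∎

Thus, a code of patterns with large Hamming distance gives matrices that are far apart in rank. When $\Gamma$ is random, there is such a code of almost full rate.

**Lemma 4.** *Let $k$ be sufficiently large, and let $s$ be an integer with $0\le s\le k\lceil\sqrt k\rceil$. Let $n$ be the least integer with*
$$q^n\ge2^{m+s+2}(3k^2)^{51k},\tag{7}$$
*so that $n=(m+s)/\log_2q+O(k\log k)$. Let $\Gamma$ be a uniformly random graph on $n$ vertices. With probability at least $1-8\cdot2^{-m}$, there is a set $\mathcal X\subseteq\Sigma_q^n$ of exactly $2^{m+s}$ nonsingular patterns such that, for all distinct $x,y\in\mathcal X$,*
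$$\operatorname{rank}K_x>50k,\qquad\operatorname{rank}(K_x+K_y)>50k.\tag{8}$$

*Proof.* See Appendix D. ∎

These lemmas suggest the following choices.

**Design Principles.**

i) The retained qubits are entangled with one another.

ii) The orchestrator selects its pattern from a code $\mathcal X$, so that no single qubit is dedicated to a single link.

iii) The matrix $B$ acts as a hash function that maps this code onto the topologies.

### 4.2 From Physical Star Topology to Any Artificial Topology

We can now answer the Research Problem for a fixed set of clients.

**Theorem 1 (Orchestration cost).** *For $q\in\{2,3\}$,*
$$\frac{m}{\log_2q}-O(k)\;\le\;n_q^*(k)\;\le\;\frac m{\log_2q}+O(k\log k).$$
*The upper bound is attained by a directly $q$-universal graph with $A=0$. In particular,*
$$n_3^*(k)=\frac{k^2}{2\log_23}+O(k\log k).$$

*Proof.* See Appendix E. ∎

One distributed state therefore offers the bus and the ring in every ordering of the clients, every pairing, and every other graph. Asymptotically, it retains about $37\%$ fewer qubits than any universal state with $\Gamma=0$.

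Theorem 1 does not say how to find the state, or the pattern for a given request. Both can be found efficiently if the state is assembled from small identical modules.

**Theorem 2 (Modular state).** *For $q\in\{2,3\}$, a deterministic algorithm running in time polynomial in $k$ outputs a directly $q$-universal graph with*
$$n_o=(1+o(1))\frac m{\log_2q}.$$
*For large $k$, each connected component of $\Gamma$ has at most $\sqrt{\log_2k}$ vertices. The pattern for any requested topology is computed in $O(k^2)$ word operations.*

*Proof.* See Appendix F. ∎

*Remark.* The running time $O(k^2)$ is linear in the size of the request. If a relative overhead $\varepsilon>0$ is accepted, the same proof works with modules whose size depends only on $\varepsilon$.

### 4.3 From Fixed Clients to Clients Chosen at Run-Time

So far, the roles of the qubits were fixed in advance. We now let any $k$ qubits of the state be the clients, with all the others measured in Pauli bases. In a large QLAN, this means that the idle nodes measure their qubits as instructed by the orchestrator.

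The natural approach, followed in [11], bounds the failure probability of each topology and sums over all $2^m$ of them. This cannot reach the constant $\gamma$. In a random graph on $N$ vertices, a given client is isolated with probability $2^{-(N-1)}$, and almost every topology then fails. The sum is thus at least of order $2^{m-N}$, which is large unless $N$ is about $k^2/2$ or more.

We avoid this barrier by separating two sources of failure. Low-rank characters, which detect defects such as an isolated client, are few and can be controlled once for all topologies. High-rank characters are controlled by conditionally independent trials, each using only $O(k)$ spare qubits. The second step relies on the following inequality.

**Lemma 5.** *For all $k\times k$ matrices $\alpha,\beta$ and all $r\times r$ matrices $F,F'$,*
$$\operatorname{rank}(\alpha\otimes F+\beta\otimes F')\ge\tfrac12\operatorname{rank}(\alpha)\cdot\min\{\operatorname{rank}F,\operatorname{rank}(F+F')\}.$$

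*Proof.* See Appendix G. ∎

**Theorem 3 (Almost all graph states are optimal).** *There is a constant $c_0$ such that the following holds for $q\in\{2,3\}$ and all sufficiently large $k$. Let $G$ be a uniformly random graph on*
$$N\ge\frac m{\log_2q}+c_0k^{3/2}$$
*vertices. With probability at least $1-2^{-k^2/13}$, $G$ is directly $q$-universal for every set $V_c$ of $k$ vertices simultaneously.*

*Proof.* See Appendix H. ∎

**Corollary 1 (Sharp thresholds).** *The least order of a $k$-vertex-minor universal graph is*
$$\frac{k^2}{2\log_23}+O(k^{3/2}),$$
*and the least order of a $k$-pivot-minor universal graph is*
$$\frac{k^2}2+O(k^{3/2}).$$
*In both cases, almost all graphs of the order given by Theorem 3 are universal.*

*Proof.* The upper bounds follow from Theorem 3 with $q=3$ and $q=2$, by Lemma 1 and Sec. 2.2. The lower bound for vertex-minors is that of [9]. A pivot-minor on $V_c$ is an induced subgraph of one of the at most $2^N$ graphs obtained from $G$ by pivots. Hence pivot-minor universality requires $N\ge m$. ∎

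*Remark.* Comparing Theorems 1 and 3 shows that choosing the clients after the distribution costs nothing in the leading term.

### 4.4 Quantifying Resilience

One motivation in [1] is to avoid single points of failure. In the present setting, every topology remains available after many losses, whether they hit the orchestrator or the other nodes. We use the reduction from robustness to universality given in [9].

**Corollary 2.** *Let $k$ be sufficiently large, $\ell\ge0$, and*
$$N\ge\frac{1}{\log_23}\binom{k+\ell}2+c_0(k+\ell)^{3/2}.$$
*With probability at least $1-2^{-(k+\ell)^2/13}$, a uniformly random graph state on $N$ qubits has the following property. After the loss of any $\ell$ qubits at known positions, any topology can be created on any $k$ surviving qubits by Pauli measurements on the other survivors.*

*Proof.* Apply Theorem 3 with $k+\ell$ in place of $k$. Count the lost qubits as clients, and request the desired topology together with $\ell$ isolated vertices at their positions. No lost qubit is measured, and the final state is a product of the desired state with a state of the lost qubits. Since operations on different qubits commute, the time of the loss is irrelevant. ∎

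Hence $\ell=o(k)$ losses are tolerated with $(\gamma+o(1))k^2$ qubits, which is optimal to leading order even without losses.

## 5 Conclusions

We have determined, to leading order, the memory needed to offer every artificial topology in a QLAN. Each retained qubit can specify $\log_2q$ bits of the topology when $q\in\{2,3\}$ Pauli bases are available, and no more. For fixed clients, this rate is reached with polynomial-time design and reconfiguration. For clients chosen at run-time, it is reached by almost every graph state, which settles the leading constants of vertex-minor and pivot-minor universality.

The results are asymptotic and assume noiseless operations. The lower-order terms carry large constants that we have not optimized, so we claim no saving for small networks. Theorem 3 also gives no efficient algorithm for finding the pattern. Such an algorithm, the exact second-order terms, and the cost under non-Pauli measurements are left open.

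## References

[1] F. Mazza, M. Caleffi, and A. S. Cacciapuoti, "Intra-QLAN connectivity: beyond the physical topology," arXiv:2406.09963, 2024.

[2] M. Hein, W. Dür, J. Eisert, R. Raussendorf, M. Van den Nest, and H.-J. Briegel, "Entanglement in graph states and its applications," arXiv:quant-ph/0602096, 2006.

[3] F. Mazza, C. Pellitteri, A. S. Cacciapuoti, and M. Caleffi, "A resource-driven framework for configurable entanglement in quantum networks," arXiv:2605.15029, 2026.

[4] J. Illiano, C. De Risi, A. S. Cacciapuoti, and M. Caleffi, "Quantum routers: a switching-fabric framework for quantum-native forwarding," arXiv:2606.17773, 2026.

[5] A. Pirker, J. Wallnöfer, and W. Dür, "Modular architectures for quantum networks," *New J. Phys.*, vol. 20, 053054, 2018.

[6] C. Meignant, D. Markham, and F. Grosshans, "Distributing graph states over arbitrary quantum networks," *Phys. Rev. A*, vol. 100, 052333, 2019.

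[7] J. Miguel-Ramiro, M. F. Mor-Ruiz, and W. Dür, "Universal nested quantum switch," arXiv:2603.00236, 2026.

[8] S. Bravyi, Y. Sharma, M. Szegedy, and R. de Wolf, "Generating $k$ EPR-pairs from an $n$-party resource state," *Quantum*, vol. 8, 1348, 2024.

[9] N. Claudet, M. Mhalla, and S. Perdrix, "Small $k$-pairable states," arXiv:2309.09956, 2023.

[10] M. Cautrès, N. Claudet, M. Mhalla, S. Perdrix, V. Savin, and S. Thomassé, "Vertex-minor universal graphs for generating entangled quantum subsystems," in *Proc. ICALP*, LIPIcs vol. 297, 36:1–36:18, 2024.

[11] R. Ascoli, B. Frederickson, S. Frederickson, C. McFarland, and L. Post, "Almost all graphs are vertex-minor universal," in *Proc. APPROX/RANDOM*, 2026; arXiv:2602.09049.

[12] T.-W. Chao and Z. Xu, "Vertex-minor universality of a random graph," arXiv:2603.13600, 2026.

[13] D. Kim and S. Oum, "Vertex-minors of graphs: a survey," *Discrete Appl. Math.*, vol. 351, pp. 54–73, 2024.

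[14] R. Brijder and H. J. Hoogeboom, "Nullity invariance for pivot and the interlace polynomial," *Linear Algebra Appl.*, vol. 435, pp. 277–288, 2011.

[15] A. Bouchet, "Graphic presentations of isotropic systems," *J. Combin. Theory Ser. B*, vol. 45, pp. 58–76, 1988.

[16] G. Cohen, I. Honkala, S. Litsyn, and A. Lobstein, *Covering Codes*. North-Holland, 1997.

## Appendix A: Proof of Lemma 1

Fix a client $c$, with unit vector $e_c$, and let $w=K_xB^Te_c$. Consider the stabilizer $X^uZ^{Gu}$ for $u=(w,e_c)$.

On $V_o$, its $X$-exponent is $w$ and its $Z$-exponent is $\Gamma w+B^Te_c$. By the definition of $K_x$, the vector $w$ vanishes outside $S_x$, and $\Gamma w+B^Te_c$ agrees with $D_xw$ on $S_x$. So, up to a phase, the stabilizer acts on each retained qubit as the identity or as the measured observable.

On $V_c$, it acts as $X^{e_c}Z^{M_xe_c}$. After the measurements, the clients' state is therefore stabilized by
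$$\pm\,\sigma_c\prod_{c'\ne c}Z_{c'}^{(M_x)_{c'c}},\qquad\sigma_c\in\{X_c,Y_c\},$$
with a sign that is computed from the outcomes.

Conjugation by the phase gate at $c$ cycles through $X_c,Y_c,-X_c,-Y_c$, and it fixes the operators obtained for the other clients. Suitable powers of this gate thus turn the $k$ operators into the standard generators of the graph state of $\operatorname{off}(M_x)$.

Finally, suppose that $x$ contains no $Y$. Then $M_x$ is the Schur complement of $\Gamma[S_x]$ in $G[S_x\cup V_c]$. If $S_x$ is nonempty, the invertible matrix $\Gamma[S_x]$ contains an edge. Pivot on this edge and delete its ends. By (F3), the remaining part of $S_x$ again induces an invertible matrix, so the step can be repeated until $S_x$ is exhausted. Deleting $V_o\setminus S_x$ then leaves $M_x$. ∎

## Appendix B: Proof of Lemma 2

Ignore the signs of the stabilizers. The clients' stabilizer group after the measurements then depends only on the pattern. Single-qubit Clifford gates transform it in at most $6^k$ ways, and distinct graphs have distinct unsigned stabilizer groups. So each pattern realizes at most $6^k$ topologies. This gives $q^{n_o}6^k\ge2^m$, which is (5). Adaptive choices of bases do not help, because each run still uses one pattern.

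Now let $\Gamma=0$, and let $b_o$ be the column of $B$ indexed by $o$. Then
$$|G\rangle\propto\sum_{z\in\mathbb F_2^{V_c}}\pm|z\rangle\otimes\bigotimes_{o\in V_o}Z^{\,b_o\cdot z}|+\rangle_o .$$
Each measurement outcome therefore applies a diagonal operator to the clients. An $X$ measurement of $o$ projects onto a fixed value of $b_o\cdot z$. A $Z$ measurement with outcome $0$ applies a multiple of the identity.

Suppose that $o$ is measured in $X$, and that $b_o$ lies in the span of the columns of the other qubits measured in $X$. For outcomes that occur, the projection due to $o$ is redundant. So changing $x_o$ to $Z$ leaves the set of realized topologies unchanged.

Consequently, it suffices to use patterns with at most $k$ symbols $X$. There are at most $(n_o+1)^k2^{n_o}$ of them, and hence $6^k(n_o+1)^k2^{n_o}\ge2^m$. This gives (6) when $n_o\le m$, and (6) is trivial otherwise. ∎

## Appendix C: Proof of Lemma 3

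Associate with each basis a line of $\mathbb F_2^2$:
$$\lambda(X)=\langle(1,0)\rangle,\qquad\lambda(Y)=\langle(1,1)\rangle,\qquad\lambda(Z)=\langle(0,1)\rangle.$$
Let $\mathcal L_x$ be the space of pairs $(u,w)\in\mathbb F_2^{V_o}\times\mathbb F_2^{V_o}$ such that $(u_o,w_o)\in\lambda(x_o)$ for all $o$. Then $\dim\mathcal L_x=n_o$ and $\dim(\mathcal L_x\cap\mathcal L_y)=n_o-d(x,y)$.

For $b\in\mathbb F_2^{V_o}$, the condition $(u,\Gamma u+b)\in\mathcal L_x$ says that $u$ vanishes outside $S_x$, and that $(\Gamma+D_x)u$ agrees with $b$ on $S_x$. If $x$ is nonsingular, its unique solution is $u=K_xb$.

Hence $\phi_x(b)=(K_xb,\Gamma K_xb+b)$ is a linear map into $\mathcal L_x$. It is injective, and therefore bijective. By the uniqueness just noted, applied to $y$, we have $K_xb=K_yb$ if and only if $\phi_x(b)\in\mathcal L_y$. Thus
$$\ker(K_x+K_y)=\phi_x^{-1}(\mathcal L_x\cap\mathcal L_y),$$
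which has dimension $n_o-d(x,y)$. ∎

## Appendix D: Proof of Lemma 4

We first show that, for a uniform alternating matrix $\Theta$ of any order $r$ and a fixed diagonal matrix $D$,
$$\Pr\{\dim\ker(\Theta+D)\ge k\}\le4\cdot2^{-m}.\tag{9}$$

We may assume $r\ge k$. Fix a $k$-dimensional subspace $\mathcal V$. The alternating matrices that annihilate $\mathcal V$ correspond to the alternating forms on $\mathbb F_2^r/\mathcal V$. They form a subspace of codimension
$$\binom r2-\binom{r-k}2=k(r-k)+m.$$
The solutions of $(\Theta+D)\mathcal V=0$, if any, form a coset of this subspace. The number of choices of $\mathcal V$ is at most
$$2^{k(r-k)}\prod_{j\ge1}(1-2^{-j})^{-1}<4\cdot2^{k(r-k)}.$$
A union bound proves (9).

Call $x\in\Sigma_q^n$ *good* if $(\Gamma+D_x)[S_x]$ has nullity less than $k$. By (9) and Markov's inequality, at least half of the patterns are good, except with probability $8\cdot2^{-m}$. Assume that this holds. By (F2), each good pattern becomes nonsingular once fewer than $k$ of its symbols are changed to $Z$.

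Choose a maximal set of nonsingular patterns that contains the all-$Z$ pattern and has pairwise distances greater than $50k$. By maximality, the balls of radius $51k$ around its members cover all good patterns. For large $k$ we have $n\le k^2$, so each ball has at most $(qn)^{51k}\le(3k^2)^{51k}$ elements. By (7), the set has at least $2^{m+s+1}$ members.

Let $\mathcal X$ consist of $2^{m+s}$ members other than the all-$Z$ pattern. Lemma 3 gives (8). ∎

## Appendix E: Proof of Theorem 1

The lower bound is (5). For the upper bound, let $k$ be large, and fix $\Gamma$ and $\mathcal X$ as in Lemma 4 with $s=0$. Thus $|\mathcal X|=2^m$. Set $A=0$.

*Step 1: reaching a third of the topologies.* Choose $B$ uniformly. For distinct $x,y\in\mathcal X$, equations (1), (2), (8) and fact (F1) give
$$\Pr\{\operatorname{off}(M_x)=\operatorname{off}(M_y)\}=2^{-m}\sum_\alpha\mathbb E\,\chi_\alpha\big(B(K_x+K_y)B^T\big)\le2^{-m}\sum_{j\ge0}2^{jk-25jk}\le2^{1-m}.$$
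So, for some $B$, at most $2^m+2^{2m}2^{1-m}=3\cdot2^m$ ordered pairs $(x,y)$ give equal topologies. By the Cauchy–Schwarz inequality, the set $\mathcal R=\{\operatorname{off}(M_x):x\in\mathcal X\}$ has at least $2^m/3$ elements.

*Step 2: reaching the rest.* We use the translation argument familiar from covering codes [16]. Suppose that a set $\mathcal R$ of topologies is reached by nonsingular patterns and misses a fraction $\delta$ of $\mathcal A_k$. For uniform $\Delta\in\mathcal A_k$, the set $\mathcal R\cup(\mathcal R+\Delta)$ misses a fraction $\delta^2$ on average. Fix a $\Delta$ for which it misses at most this fraction.

By (F1), $\Delta=C\Omega C^T$ with $\Omega$ of order at most $k$. Add at most $k$ retained qubits, replacing $\Gamma$ by $\Gamma\oplus\Omega$ and $B$ by $(B\;\;C)$. Measuring all the new qubits in $Z$ leaves $M_x$ unchanged, and measuring them all in $X$ adds $\Delta$. Both extended patterns are nonsingular, so the new graph reaches $\mathcal R\cup(\mathcal R+\Delta)$.

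After $\lceil\log_2(2m)\rceil$ such steps, the missed fraction is at most $(2/3)^{2m}<2^{-m}$, and so it is zero. These steps add $O(k\log k)$ qubits to the $m/\log_2q+O(k\log k)$ of Lemma 4. ∎

## Appendix F: Proof of Theorem 2

We may assume that $k$ is large. Let $b=\lfloor(\log_2k)^{1/4}\rfloor$.

*The module.* By Theorem 1, there is a directly $q$-universal graph for $b$ clients, with $A=0$ and with
$$g\le\frac{b^2}{2\log_2q}+O(b\log b)\le b^2$$
retained qubits. We find a smallest one by exhaustive search. For each size there are at most $2^{b^4}\le k$ candidates, and each is tested on at most $3^{b^2}$ patterns. This takes time polynomial in $k$. It also produces a table with one nonsingular pattern for each graph on $b$ vertices.

*The layout.* Let $p$ be the least prime with $p\ge k/b$. Then $p\ge b$, and $p=(1+o(1))k/b$ by the prime number theorem. Add fictitious clients to reach $bp$ in total, and label the clients by $(a,z)\in\{0,\dots,b-1\}\times\mathbb Z_p$.

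For each $(u,v)\in\mathbb Z_p^2$, attach a separate copy of the module to the clients
$$\{(a,u+av):0\le a<b\}.$$
These sets form the standard transversal design: two clients with different first coordinates lie in exactly one of them.

For two clients $c,c'$ with the same first coordinate, add a path $c,o,o',c'$ through two new retained qubits. Measuring $o,o'$ in $X$ adds the edge $cc'$, and measuring them in $Z$ adds nothing.

*Correctness.* The matrix $\Gamma$ is block diagonal, so the contributions of the blocks to (4) add up. Each pair of clients is controlled by exactly one block. Given $H$, we extend it by isolated fictitious clients and set each block according to the restriction of $H$ to its clients. The resulting pattern is nonsingular and gives $H$. Removing the fictitious clients deletes rows of $B$, and it does not affect the other entries of $M_x$.

*Cost.* The number of retained qubits is
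$$p^2g+2b\binom p2\le p^2(g+b)=(1+o(1))\frac{k^2}{2\log_2q}.$$
Each block has at most $b^2\le\sqrt{\log_2k}$ qubits. Reading the request and copying the table entries takes $O(p^2b^2)=O(k^2)$ word operations. ∎

## Appendix G: Proof of Lemma 5

Let $\rho=\min\{\operatorname{rank}F,\operatorname{rank}(F+F')\}$. We construct vectors $u_j,v_j$, for $1\le j\le\lceil\rho/2\rceil$, such that
$$u_j^TFv_j=1,\qquad u_j^TF'v_j=0,\qquad u_i^TFv_j=u_i^TF'v_j=0\quad(i<j).$$

Given the first $j-1$ pairs, the conditions for $i<j$ confine $v_j$ to a subspace $\mathcal V$ of codimension at most $2(j-1)<\rho$. Neither $F$ nor $F+F'$ annihilates $\mathcal V$. A vector space is not the union of two proper subspaces, so some $v_j\in\mathcal V$ has $Fv_j\ne0$ and $Fv_j\ne F'v_j$. Over $\mathbb F_2$, this means that $Fv_j$ is outside the span of $F'v_j$. Hence a suitable $u_j$ exists.

Now form the block matrix whose $(i,j)$ block is
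$$(I\otimes u_i)^T(\alpha\otimes F+\beta\otimes F')(I\otimes v_j)=(u_i^TFv_j)\,\alpha+(u_i^TF'v_j)\,\beta .$$
Its rank is at most that of $\alpha\otimes F+\beta\otimes F'$. It is block triangular, with $\lceil\rho/2\rceil$ diagonal blocks equal to $\alpha$. So its rank is at least $\lceil\rho/2\rceil\operatorname{rank}\alpha$. ∎

## Appendix H: Proof of Theorem 3

Set $t=\lceil\sqrt k\rceil$ and $s=tk$, and let $n$ be given by (7). Define
$$\nu=n+51kt=\frac m{\log_2q}+O(k^{3/2}).$$

In Steps 1–5, we fix $V_c$ and the graph $A$ on it, and we take exactly $\nu$ further vertices. All edges not inside $V_c$ are uniformly random. We split the $\nu$ vertices into a core $V_0$ of size $n$ and spare blocks $W_1,\dots,W_t$ of size $51k$. In this appendix, $\Gamma$ is the graph on $V_0$, and $B$ is the block $V_c\times V_0$.

**Step 1: the trials.** By (9), each $G[W_i]$ has rank greater than $50k$, except with probability $4\cdot2^{-m}$. Condition on graphs $G[W_1],\dots,G[W_t]$ with this property. By (F2), choose $U_i\subseteq W_i$ with $|U_i|>50k$ such that $\Lambda_i=G[U_i]$ is invertible.

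Let $P_i$ be the block $U_i\times V_0$ of $G$, let $Q_i$ be the block $V_c\times U_i$, and put $R_i=Q_i\Lambda_i^{-1}$. The matrices $\Gamma,B,P_1,\dots,P_t,R_1,\dots,R_t$ are independent and uniform.

In *trial $i$*, we measure $U_i$ in $X$ and all other spare vertices in $Z$. Eliminating $U_i$ leaves the graph on $V_0\cup V_c$ with blocks
$$\Gamma_i=\Gamma+P_i^T\Lambda_i^{-1}P_i,\qquad B_i=B+R_iP_i,\qquad A_i=A+R_i\Lambda_iR_i^T.$$
Here $\Gamma_i$ is a uniform alternating matrix independent of $P_i$, and $B_i$ is uniform and independent of $\Gamma_i$.

By Lemma 4, except with probability $8\cdot2^{-m}$, the matrix $\Gamma_i$ admits a code $\mathcal X_i$ of size $2^{m+s}$ that satisfies (8). We choose $\mathcal X_i$ as a function of $\Gamma_i$ alone. Within trial $i$, the matrices $K_x$ refer to $\Gamma_i$.

By (F3), each $x\in\mathcal X_i$, combined with the measurements of trial $i$, is a nonsingular pattern of the whole graph. Its matrix (4) is
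$$M_x=A_i+B_iK_xB_i^T=R_iF_xR_i^T+L_x,\qquad F_x=\Lambda_i+P_iK_xP_i^T,\tag{10}$$
where $L_x$ is affine in $R_i$ once $\Gamma$, $B$ and $P_i$ are fixed.

Define
$$a_i(\alpha)=\frac1{|\mathcal X_i|}\sum_{x\in\mathcal X_i}\chi_\alpha(M_x).$$
By (1), for every $H\in\mathcal A_k$,
$$\frac{2^m}{|\mathcal X_i|}\,\big|\{x\in\mathcal X_i:\operatorname{off}(M_x)=H\}\big|=1+\mathrm{lo}_i(H)+\mathrm{hi}_i(H).\tag{11}$$
Here $\mathrm{lo}_i(H)$ is the sum of $\chi_\alpha(H)a_i(\alpha)$ over $1\le\operatorname{rank}\alpha\le t$, and $\mathrm{hi}_i(H)$ is the same sum over $\operatorname{rank}\alpha>t$. Trial $i$ therefore reaches $H$ whenever both terms are smaller than $1/2$ in absolute value.

**Step 2: low ranks, for all topologies at once.** Condition on $\Gamma_i$, so that $B_i$ is uniform. Let $\alpha\ne0$, so that $\operatorname{rank}\alpha\ge2$. Since $M_x+M_y=B_i(K_x+K_y)B_i^T$, inequality (2) and Lemma 3 give
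$$\mathbb E\,a_i(\alpha)^2\le\frac1{|\mathcal X_i|^2}\sum_{x,y\in\mathcal X_i}2^{-d(x,y)}\le\frac1{|\mathcal X_i|}\Big(\frac{q+1}2\Big)^n.$$
The last step extends the sum over $y$ to all of $\Sigma_q^n$.

For both values of $q$, we have $\log_2\frac{q+1}2\big/\log_2q<0.64$. Hence $\big(\frac{q+1}2\big)^n\le2^{2m/3}$ for large $k$, and so $\mathbb E|a_i(\alpha)|\le2^{-m/6}$.

By (F1), at most $2^s$ matrices $\alpha$ have rank at most $t$. By Markov's inequality, except with probability $2^{s+1-m/6}$,
$$\max_H|\mathrm{lo}_i(H)|\le\sum_{1\le\operatorname{rank}\alpha\le t}|a_i(\alpha)|<\frac12.\tag{12}$$

**Step 3: the matrices $F_x$ are far apart.** We show that, except with probability $2^{-k^2}$,
$$\operatorname{rank}F_x\ge12k,\qquad\operatorname{rank}(F_x+F_y)\ge12k\qquad\text{for all distinct }x,y\in\mathcal X_i.\tag{13}$$

Condition on $\Gamma_i$, so that $P_i$ is uniform. Put $h=25k$, and let $P',P''$ consist of two disjoint sets of $h$ rows of $P_i$. Each matrix in (13) has an $h\times h$ submatrix equal to a fixed matrix plus $P'KP''^T$. Here $K$ is $K_x$ or $K_x+K_y$, so $\operatorname{rank}K\ge2h+1$ by (8).

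For any $h\times h$ matrix $\Xi$, the bilinear form $(P',P'')\mapsto\operatorname{tr}(\Xi^TP'KP''^T)$ has matrix $\Xi\otimes K$. By Fourier inversion, (F4) and (F1), the product $P'KP''^T$ takes any given value with probability at most
$$2^{-h^2}\sum_\Xi2^{-\operatorname{rank}(\Xi)\operatorname{rank}(K)}\le2^{-h^2}\sum_{j\ge0}2^{2hj-(2h+1)j}=2^{1-h^2}.$$
At most $2^{24hk}$ matrices of size $h\times h$ have rank at most $12k$. So each condition in (13) fails with probability at most
$$2^{1+24hk-h^2}=2^{1-25k^2}.$$
For large $k$ there are at most $|\mathcal X_i|^2\le2^{2k^2}$ conditions, and a union bound proves the claim.

**Step 4: high ranks, for one topology.** Condition on $\Gamma,B,P_1,\dots,P_t$, and assume that every code $\mathcal X_i$ exists and satisfies (13). These assumptions do not involve $R_1,\dots,R_t$, which therefore remain independent and uniform. We do not condition on (12).

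Fix $H$ and $i$. Expanding the square and applying (2) to (10), we obtain
$$\mathbb E_{R_i}\,\mathrm{hi}_i(H)^2\le\frac1{|\mathcal X_i|^2}\sum_{x,y\in\mathcal X_i}\ \sum_{\operatorname{rank}\alpha,\ \operatorname{rank}\beta>t}2^{-\frac12\operatorname{rank}(\alpha\otimes F_x+\beta\otimes F_y)}.$$

If $x=y$, the matrix in the exponent is $(\alpha+\beta)\otimes F_x$. Each value of $\alpha+\beta$ arises from at most $2^m$ pairs. By (13) and (F1), the inner sum is at most
$$2^m\sum_{j\ge0}2^{jk-6jk}\le2^{m+1}.$$

If $x\ne y$, let $j=\max\{\operatorname{rank}\alpha,\operatorname{rank}\beta\}$. Apply Lemma 5, exchanging the two summands if $\beta$ has the larger rank. By (13), the rank in the exponent is at least $6kj$. At most $2^{2jk}$ pairs $(\alpha,\beta)$ have a given value of $j$, so the inner sum is at most
$$\sum_{j>t}2^{2jk-3jk}\le2^{-tk}=2^{-s}.$$

Since $|\mathcal X_i|=2^{m+s}$, we get $\mathbb E_{R_i}\mathrm{hi}_i(H)^2\le3\cdot2^{-s}$. By Markov's inequality,
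$$\Pr_{R_i}\{|\mathrm{hi}_i(H)|\ge\tfrac12\}\le12\cdot2^{-s}<2^{4-s}.\tag{14}$$

**Step 5: amplification.** Under the conditioning of Step 4, $\mathrm{hi}_i(H)$ depends only on $R_i$. The $t$ events in (14) are thus independent. Since $st\ge k^2$, the probability that some $H$ has $|\mathrm{hi}_i(H)|\ge1/2$ in every trial is at most
$$2^m2^{(4-s)t}\le2^{m+4t-k^2}.$$

If this does not happen, and (12) holds in every trial, then (11) shows that every $H$ is reached in some trial. Adding the failure probabilities of Steps 1–5, the graph fails to be directly $q$-universal for $V_c$ with probability at most
$$\pi=t\left(12\cdot2^{-m}+2^{s+1-m/6}+2^{-k^2}\right)+2^{m+4t-k^2}=2^{-k^2/12+O(k^{3/2})}.$$
This bound holds for every $A$.

**Step 6: all sets of clients.** Choose $c_0$ so that the hypothesis of the theorem implies $N\ge\nu+k$. Let $\mu=\lfloor(N-k)/\nu\rfloor\ge1$.

For a given $V_c$, select $\mu$ disjoint groups of $\nu$ vertices outside $V_c$. Conditionally on $A$, the groups succeed or fail independently. One successful group suffices, because all the remaining vertices can be measured in $Z$. So $V_c$ fails with probability at most $\pi^\mu$.

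Finally, $N\le3\mu\nu\le(3\nu)^\mu$, and there are at most $N^k$ sets $V_c$. Since $(3\nu)^k=2^{O(k\log k)}$, the probability that some set fails is at most
$$\big(\pi(3\nu)^k\big)^\mu\le2^{-k^2/13}$$
for all sufficiently large $k$. ∎
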